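\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PF}{\mathsf{PF}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pos}{pos}

\title{Stable Lotteries Pin Down the\\ Optimal Utilitarian Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal distortion of randomized voting with unit-sum utilities up to an additive constant. For every number $m$ of candidates, it lies between $\sqrt{2\delta m}-3.5$ and $\sqrt{2\delta m}$, where $\delta=0.5963\ldots$ is the Euler--Gompertz constant. Earlier bounds were a factor of about four apart. The rule is a stable lottery whose activation depends on ballot position, mixed with the uniform lottery. The same method gives sharp bounds for approval, unit-range and $\ell_p$-normalized utilities, and for proportional fairness. It also shows that participatory budgeting with ranked ballots has optimal distortion $\Theta(\sqrt{m\log m})$, which improves both known bounds.
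\end{abstract}

\section{Introduction}

A ranked ballot reveals which of two candidates a voter prefers and hides how much she cares. \emph{Distortion} measures the price of this omission. It compares the outcome of a voting rule with the best outcome, in the worst case over all preference intensities that agree with the ballots. There are two standard models. In the original \emph{utilitarian} model of Procaccia and Rosenschein \cite{PR06}, each voter divides one unit of utility among the candidates. In the \emph{metric} model \cite{ABEPS18}, voters have costs that obey the triangle inequality. In both, the basic problem is to find the best distortion that a randomized rule can guarantee.

The metric problem is now almost solved. Cai, Frank, Hastings, Ramakrishnan, Wang, and Ye \cite{CFH26} proved an upper bound of $2.1248$, against the lower bound of $2.11264$ from \cite{CR22}. They use \emph{$g$-stable lotteries}, which are equilibria of a game with a freely chosen activation function $g$, and they suggest trying such lotteries on other voting problems. We do not narrow the remaining metric gap. We ask the same question in the utilitarian model, where the bounds were much further apart, and there we give an essentially exact answer.

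\paragraph{Earlier bounds.}
Boutilier et al.\ \cite{BCH15} showed that the optimal utilitarian distortion with $m$ candidates is $\Omega(\sqrt m)$ and $O(\sqrt m\log^* m)$. Their lower-bound construction gives about $\sqrt m/2$. Ebadian, Kahng, Peters, and Shah \cite{EKPS24} improved the upper bound to $2\sqrt m$ using the stable lotteries of Cheng et al.\ \cite{CJMW20}. They also showed that the best approximation to proportional fairness is $\Theta(\log m)$. In participatory budgeting, where the rule funds a set of projects, even the order of growth was left open. Benad\`e, Nath, Procaccia, and Shah \cite{BNPS21} placed it between $\Omega(\sqrt m)$ and $O(\sqrt m\log m)$ for both of their ranked ballot formats. These are the best bounds we know of.

\subsection{Our contributions and technical overview}

Our main theorem involves the Euler--Gompertz constant
\[
\delta=\int_0^\infty \frac{e^{-t}}{1+t}\,dt=0.59634\ldots,
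\qquad\text{for which}\qquad \sqrt{2\delta}=1.0921\ldots
\]

\begin{theorem}\label{thm:main}
For every $m$, the optimal distortion of randomized voting rules with $m$ candidates and unit-sum utilities satisfies
\[
\sqrt{2\delta m}-3.5\;\le\;\OPT(m)\;\le\;\sqrt{2\delta m}.
\]
\end{theorem}

Our second result shows that budgets make the problem asymptotically harder.

\begin{theorem}\label{thm:pb}
In participatory budgeting with $m$ projects, the optimal distortion of randomized rules is $\Theta(\sqrt{m\log m})$. This holds both for rankings by value and for rankings by value for money.
\end{theorem}

The table lists all of our results. Every entry in the last column has both an upper and a lower bound.

\begin{center}
\small
\begin{tabular}{lll}
\toprule
Setting & Previously & This paper\\
\midrule
Unit-sum utilities & about $\frac12\sqrt m$ to $2\sqrt m$ & $\sqrt{2\delta m}-O(1)$\\
Approval or unit-range utilities & $\Omega(\sqrt m)$ to $2\sqrt m$ & $\sqrt{2m}-O(m^{1/4})$\\
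Unit $\ell_p$ norm, $1<p<\infty$ & at most $2\sqrt m$ & $(c_p+o(1))\sqrt m$\\
Proportional fairness & $\Theta(\log m)$ & $\ln m+\ln\ln m+O(1)$\\
Participatory budgeting & $\Omega(\sqrt m)$ to $O(\sqrt m\log m)$ & $\Theta(\sqrt{m\log m})$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{The voting rules.}
A voter has reason to object to a lottery when it puts little mass on the candidates she likes at least as much as some challenger. With unit-sum utilities, her $k$th choice is worth at most $1/k$, so her objection should be discounted by that factor. We therefore let the activation depend on the challenger's ballot position as well as on the mass above it.

\paragraph{The analysis.}
Both halves of Theorem~\ref{thm:main} come down to the quadratic form
\[
Q(z)=\sum_{k\ge1}k\,z_k(z_k-z_{k+1}).
\]
In the upper bound, $z_k$ is the activation of a voter's $k$th choice. In the lower bound, $z_k$ is proportional to the number of candidates that ever appear in position $k$. The minimum of $Q$ subject to $z_1=1$ is $1/(2\delta)$. Rounding the minimizer to integers costs only an additive constant in the distortion.

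\subsection{Related work}

Several ingredients come from earlier papers. Activation functions were introduced by Charikar, Lassota, Ramakrishnan, Vetta, and Wang \cite{CLRVW25}; see also \cite{SNL26,Shah26}. The fixed-point proof of Lemma~\ref{lem:equilibrium} is the one that \cite{CFH26} uses for $g$-stable lotteries. The weights $1/k$ appear in the harmonic rule of \cite{BCH15}, and both \cite{BCH15} and \cite{EKPS24} mix with the uniform lottery. Our hard elections build on the single class of first choices in \cite{BCH15} and on the layered elections that \cite{EKPS24} uses for proportional fairness. Setting cheap projects aside is an idea from \cite{BNPS21}.

\section{Preliminaries and notation}

\paragraph{Elections.}
An election has a finite set $V$ of voters and a set $C$ of $m$ candidates. Each voter $v$ has a strict ranking $\succ_v$ of $C$. We write $\pos_v(a)$ for the position of $a$ in this ranking, with position $1$ the best. The symbol $\E_v$ denotes the average over voters.

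\paragraph{Lotteries and depth.}
A \emph{lottery} is a distribution $D$ over candidates, and $U$ is the uniform lottery. The \emph{depth} of $a$ for voter $v$ is
\[
\depth_v(a;D)=\sum_{b\succeq_v a}D(b).
\]
This is one minus the rank of $a$ in the terminology of \cite{CFH26}.

\paragraph{Utilities and distortion.}
Voter $v$ has utilities $u_v:C\to\mathbb R_{\ge0}$. They are \emph{consistent} with her ranking if $a\succ_v b$ implies $u_v(a)\ge u_v(b)$. Writing $u_v(D)=\sum_bD(b)u_v(b)$, consistency gives
\begin{equation}\label{eq:depth}
u_v(D)\ge u_v(a)\depth_v(a;D).
\end{equation}
Utilities are \emph{unit-sum} if they add up to $1$. They are \emph{unit-range} if their maximum is $1$ and their minimum is $0$. They are \emph{approval} utilities if they take values in $\{0,1\}$ and are not all zero.

Social welfare is $\sw(a)=\E_v[u_v(a)]$, and likewise $\sw(D)=\E_v[u_v(D)]$. Given a class of utilities, the \emph{distortion} of $D$ in an election is the supremum of $\max_a\sw(a)/\sw(D)$ over consistent utilities in the class. The \emph{optimal distortion} is the supremum, over elections with $m$ candidates, of the least distortion of any lottery. We write $\OPT(m)$ for its value with unit-sum utilities.

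\section{Voting rules in equilibrium}

All of our rules come from the following lemma. It turns a bound for a single voter into a guarantee for every election.

\begin{lemma}\label{lem:equilibrium}
Let $\mathcal O$ be a finite nonempty set of outcomes. Suppose each voter assigns a score $s_v(o;D)$ to each outcome $o$, continuously in the distribution $D$ over $\mathcal O$. If $\E_{o\sim D}[s_v(o;D)]\le\tau$ for all $v$ and $D$, then some $D$ satisfies
\[
\E_v[s_v(o;D)]\le\tau\qquad\text{for every }o\in\mathcal O.
\]
\end{lemma}

\begin{proof}
Map $D$ to the set of distributions supported on the maximizers of $o\mapsto\E_v[s_v(o;D)]$. This correspondence has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point $D$. At the fixed point, the maximum equals $\E_{o\sim D}\E_v[s_v(o;D)]$, which is at most $\tau$.
\end{proof}

Fix weights $w_1\ge w_2\ge\dots>0$, to be read as upper bounds on the utility of each ballot position. For a parameter $\Lambda>0$, we use the score
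\begin{equation}\label{eq:score}
s_v(a;D)=w_{\pos_v(a)}\,\bigl(1-\Lambda\depth_v(a;D)\bigr)_+ ,
\end{equation}
where $t_+=\max\{t,0\}$. Its threshold is controlled by
\[
Q_w(z)=\sum_{k\ge1}\frac{z_k(z_k-z_{k+1})}{w_k},
\qquad
q(w)=\inf_z Q_w(z).
\]
The infimum ranges over finitely supported sequences with $1=z_1\ge z_2\ge\dots\ge0$. For every such sequence,
\begin{equation}\label{eq:flat}
\sum_k z_k(z_k-z_{k+1})=\frac12+\frac12\sum_k(z_k-z_{k+1})^2\ge\frac12,
\end{equation}
so $q(w)\ge1/(2w_1)>0$.

\begin{lemma}\label{lem:parts}
If $0=x_0\le x_1\le\dots\le x_m$, then
\[
\sum_{k=1}^m(x_k-x_{k-1})\,w_k(1-\Lambda x_k)_+\le\frac1{4\Lambda q(w)}.
\]
\end{lemma}

\begin{proof}
Let $r_k=(1-\Lambda x_k)_+$. Put $z_k=w_kr_k$ for $1\le k\le m$ and $z_k=0$ for $k>m$. The sequence $z$ is nonnegative and nonincreasing. Whenever $z_k>0$, we have $\Lambda(x_k-x_{k-1})=r_{k-1}-r_k$. Since $r_0=1$, summation by parts shows that $\Lambda$ times the left side equals
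\[
\sum_{k=1}^m z_k(r_{k-1}-r_k)
=z_1-\sum_{k=1}^m r_k(z_k-z_{k+1})
=z_1-Q_w(z).
\]
This is at most $z_1-q(w)z_1^2\le1/(4q(w))$.
\end{proof}

\begin{proposition}\label{prop:upper}
Consider utilities that satisfy $u_v(a)\le w_{\pos_v(a)}$ and $\sum_au_v(a)\ge1$. Every election has a lottery with distortion at most $\sqrt{m/q(w)}$.
\end{proposition}

\begin{proof}
Set $\Lambda=\frac12\sqrt{m/q(w)}$, so that $1/(4\Lambda q(w))=\Lambda/m$. Apply Lemma~\ref{lem:parts} with $x_k$ equal to the depth of a voter's $k$th choice. It shows that the scores \eqref{eq:score} satisfy the hypothesis of Lemma~\ref{lem:equilibrium} with $\tau=\Lambda/m$. Let $D$ be the resulting lottery.

For any voter $v$ and candidate $a$, \eqref{eq:depth} gives
\begin{equation}\label{eq:voter}
u_v(a)-\Lambda u_v(D)\le u_v(a)\bigl(1-\Lambda\depth_v(a;D)\bigr)\le s_v(a;D).
\end{equation}
Averaging over voters and using $\sw(U)\ge1/m$, we obtain
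\[
\sw(a)\le\Lambda\,\sw(D)+\frac\Lambda m\le2\Lambda\,\sw\bigl(\tfrac12D+\tfrac12U\bigr).
\]
Thus $\frac12D+\frac12U$ has distortion at most $2\Lambda$.
\end{proof}

The score \eqref{eq:score} is convex and piecewise linear in $D$, so the lottery $D$ can be found by linear programming.

\section{Warm-up: Approval and unit-range utilities}

With constant weights, Proposition~\ref{prop:upper} already has the right leading constant.

\begin{theorem}\label{thm:approval}
For approval utilities, and for unit-range utilities, the optimal distortion lies between $\sqrt{2m}-O(m^{1/4})$ and $\sqrt{2m}$.
\end{theorem}

The lower bound uses an election that we describe for general weights, since we need it again in Section~\ref{sec:lp}. Throughout the paper, a sequence $n_1,\dots,n_K$ is extended by $n_k=0$ for $k>K$.

\paragraph{Election 1. Fillers first.}
Take integers $n_1\ge\dots\ge n_K\ge1$. Partition the candidates into classes $C_1,\dots,C_K$ with $|C_k|=n_k$ and a set $F$ of \emph{fillers}. There is one voter for each tuple $(f,c_1,\dots,c_K)\in F\times C_1\times\dots\times C_K$. Her ranking begins $f\succ c_1\succ\dots\succ c_K$ and continues arbitrarily.

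\begin{lemma}\label{lem:first}
Let $w_1=1$. Suppose that for each $k\le K+1$, the utility class allows a voter to give $w_k$ to each of her top $k$ candidates and $0$ to the rest. If
\begin{equation}\label{eq:fit1}
\sum_{k=1}^K\frac{n_k(n_k-n_{k+1})}{w_{k+1}}+\sum_{k=1}^Kn_k\le m,
\end{equation}
then every lottery has distortion at least $n_1$ in Election 1.
\end{lemma}

\begin{proof}
Let $D$ have finite distortion $\Delta$. Write $\theta=D(F)$, $y_k=D(C_k)/n_k$, and $x_k=y_1+\dots+y_k$.

Fix a target $a\in C_k$. The voters with $c_k=a$ give $w_{k+1}$ to each of their top $k+1$ candidates. All other voters value only their first choice. Then $\sw(a)=w_{k+1}/n_k$. When we average over the target $a\in C_k$, each voter is of the first kind with probability $1/n_k$. The average of $\sw(D)$ is therefore at most $\theta/|F|+w_{k+1}x_k/n_k$. Hence
\[
\frac1\Delta\le x_k+\frac{n_k}{w_{k+1}}\cdot\frac\theta{|F|}.
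\]
Multiply by $n_k-n_{k+1}\ge0$ and sum over $k$. The first terms on the right add up to $\sum_kn_ky_k=1-\theta$. By \eqref{eq:fit1}, the second terms add up to at most $\theta$. So $n_1/\Delta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approval}]
Take $w_k=1$ for all $k$. The upper bound follows from Proposition~\ref{prop:upper} and \eqref{eq:flat}.

For the lower bound, assume $m$ is large. Let $K$ be the largest integer with $K(K+1)\le\sqrt{2m}$, and set $n_k=K(K+1-k)$. The left side of \eqref{eq:fit1} is $K^2(K+1)^2/2\le m$. Since $m>K+1$, the utilities in Lemma~\ref{lem:first} are both approval and unit-range utilities. The lemma gives distortion at least $K^2=\sqrt{2m}-O(m^{1/4})$.
\end{proof}

\section{Optimal distortion for unit-sum utilities}

We now prove Theorem~\ref{thm:main}. The relevant weights are $w_k=1/k$, for which $Q_w$ is the form $Q$ from the introduction.

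\subsection{Minimizing the quadratic form}

For $k\ge1$, define
\[
I_k=\int_0^\infty e^{-t}\,\frac{t^{k-1}}{(1+t)^k}\,dt,
\qquad z^\star_k=\frac{I_k}{\delta}.
\]
Since $I_1=\delta$, we have $z_1^\star=1$. The next two terms are about $0.32$ and $0.15$.

\begin{lemma}\label{lem:form}
The sequence $z^\star$ is positive and decreasing, with $\sum_kz^\star_k=1/\delta$ and $\sum_kkz^\star_k=2/\delta$. Every real sequence $z$ with $\sum_kk|z_k|<\infty$ satisfies
\begin{equation}\label{eq:split}
Q(z)=\frac{z_1^2}{2\delta}+Q(z-z_1z^\star)\ge\frac{z_1^2}{2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=t/(1+t)$, and let $A_k=\int_0^\infty e^{-t}y^k\,dt$ for $k\ge0$. Then $I_k=A_{k-1}-A_k$. It follows that
\[
\sum_{k\ge1}I_k=A_0=1,
\qquad
\sum_{k\ge1}kI_k=\sum_{k\ge0}A_k=\int_0^\infty e^{-t}(1+t)\,dt=2.
\]
Because $dy/dt=(1-y)^2$, integration by parts gives, for $k\ge1$,
\[
k(I_k-I_{k+1})=\int_0^\infty e^{-t}\,ky^{k-1}(1-y)^2\,dt=A_k>0.
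\]
In particular, $z^\star$ is decreasing. Substituting this identity into $I_k=A_{k-1}-A_k$ yields
\begin{equation}\label{eq:rec}
2I_1-I_2=1,
\qquad
2kI_k-kI_{k+1}-(k-1)I_{k-1}=0\quad\text{for }k\ge2.
\end{equation}

Now let $e$ be any sequence with $\sum_kk|e_k|<\infty$. In the expansion of $Q(z^\star+e)$, the cross term is
\[
\sum_{k\ge1}k\bigl[z^\star_k(e_k-e_{k+1})+e_k(z^\star_k-z^\star_{k+1})\bigr]=\frac{e_1}{\delta},
\]
as we see by collecting the coefficient of each $e_k$ and applying \eqref{eq:rec}. Taking $e=z^\star$ gives $2Q(z^\star)=1/\delta$. Taking $e=z-z_1z^\star$, which has $e_1=0$, gives the equality in \eqref{eq:split}. The inequality holds because
\[
Q(e)=\frac12\sum_kk(e_k-e_{k+1})^2+\frac12\sum_ke_k^2\ge0.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Election 1 spends the most valuable ballot position on a filler. With unit-sum utilities we can avoid this, since a voter can become nearly indifferent by spreading her utility over a long prefix.

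\paragraph{Election 2. Fillers in the middle.}
Take integers $n_1\ge\dots\ge n_K\ge1$ satisfying
\begin{equation}\label{eq:fit2}
Q(n)+\sum_kn_k\le m,
\end{equation}
and put $N=m-\sum_kn_k$. Then $N\ge Q(n)\ge Kn_K^2\ge K$. Partition the candidates into classes $C_k$ of size $n_k+1$ and a set $F$ of $N-K$ fillers. There is one voter for each tuple $(c_1,\dots,c_K)\in C_1\times\dots\times C_K$. She ranks $c_1\succ\dots\succ c_K$ first, then all the fillers, and then everyone else.

\begin{lemma}\label{lem:second}
With unit-sum utilities, every lottery has distortion at least $n_1$ in Election 2.
\end{lemma}

\begin{proof}
Let $D$ have finite distortion $\Delta$. Write $\theta=D(F)$, $y_k=D(C_k)/(n_k+1)$, and $x_k=y_1+\dots+y_k$.

Fix a target $a\in C_k$. The voters with $c_k=a$ give $1/k$ to each of their top $k$ candidates. Every other voter gives $1/N$ to each of her top $N$ candidates, which do not include $a$. Averaging the inequality $\sw(a)\le\Delta\,\sw(D)$ over the target gives
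\[
\frac1{k(n_k+1)}\le\Delta\left(\frac{x_k}{k(n_k+1)}+\frac{n_k}{n_k+1}\cdot\frac{\theta+x_K}{N}\right).
\]
Equivalently, $1/\Delta\le x_k+kn_k(\theta+x_K)/N$. Multiply by $n_k-n_{k+1}$ and sum over $k$. Since $Q(n)\le N$,
\[
\frac{n_1}\Delta
\le\sum_kn_ky_k+\frac{Q(n)}N(\theta+x_K)
\le\sum_k(n_k+1)y_k+\theta=1.\qedhere
\]
\end{proof}

It remains to choose the class sizes, which we do by rounding $z^\star$.

\begin{proposition}\label{prop:lower}
$\OPT(m)\ge\sqrt{2\delta m}-3.5$.
\end{proposition}

\begin{proof}
Let $M=\lfloor\sqrt{2\delta m}-(3-\delta)\rfloor$, which exceeds $\sqrt{2\delta m}-3.5$. We may assume $M\ge1$, as otherwise there is nothing to prove. Set $n_k=\lfloor Mz_k^\star\rfloor$. This sequence is nonincreasing and finitely supported, and $n_1=M$.

The rounding errors $e_k=Mz^\star_k-n_k$ satisfy $e_1=0$ and $0\le e_k\le\min\{1,Mz_k^\star\}$. Therefore
\[
Q(e)\le\sum_{k\ge2}ke_k^2\le M\sum_{k\ge2}kz^\star_k=M\left(\frac2\delta-1\right).
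\]
Also $\sum_kn_k\le M/\delta$. By \eqref{eq:split},
\[
Q(n)+\sum_kn_k
\le\frac{M^2}{2\delta}+M\left(\frac3\delta-1\right)
\le\frac{(M+3-\delta)^2}{2\delta}\le m.
\]
So \eqref{eq:fit2} holds, and Lemma~\ref{lem:second} gives $\OPT(m)\ge M$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A consistent unit-sum utility function gives at most $1/k$ to the candidate in position $k$. For the weights $w_k=1/k$, Lemma~\ref{lem:form} gives $q(w)\ge1/(2\delta)$. Proposition~\ref{prop:upper} then gives $\OPT(m)\le\sqrt{2\delta m}$. The lower bound is Proposition~\ref{prop:lower}.
\end{proof}

\section{Other normalizations and objectives}

\subsection{Utilities of unit $\ell_p$ norm}\label{sec:lp}

Fix $1<p<\infty$, and suppose that $\|u_v\|_p=1$ for every voter. The natural weights are $w_k=k^{-1/p}$. Unlike in the unit-sum case, however, the first weight drops out of the answer. Let
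\[
w'_k=(k+1)^{-1/p},\qquad c_p=q(w')^{-1/2}.
\]

\begin{theorem}
For utilities of unit $\ell_p$ norm, the optimal distortion is $(c_p+o(1))\sqrt m$.
\end{theorem}

\begin{proof}
For the lower bound, fix $\varepsilon\in(0,1)$ and a sequence $z$ admissible in the definition of $q(w')$. Put
\[
n_k=\left\lfloor(1-\varepsilon)z_k\sqrt{m/Q_{w'}(z)}\right\rfloor.
\]
The left side of \eqref{eq:fit1} is $(1-\varepsilon)^2m+O(\sqrt m)$, so Lemma~\ref{lem:first} applies for large $m$. Now let $\varepsilon\to0$ and $Q_{w'}(z)\to q(w')$.

For the upper bound, fix $\varepsilon>0$ and set $\Lambda^2=m(\varepsilon+c_p^2/4)$. We use the scores
\[
s_v(a;D)=\max_u\bigl[u(a)-\Lambda u(D)-\Lambda u(U)\bigr],
\]
where $u$ ranges over the utilities of unit norm that are consistent with $\succ_v$. These scores are continuous in $D$. We show that $\E_{a\sim D}[s_v(a;D)]\le0$ for large $m$. Lemma~\ref{lem:equilibrium} then gives a lottery $\frac12D+\frac12U$ with distortion at most $2\Lambda$, which suffices. Let $x_k$ be the depth of the $k$th choice of $v$.

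\emph{Case 1: $x_1\le\varepsilon/\Lambda$.}
As in \eqref{eq:voter}, and because $\|u\|_1\ge1$, the $k$th choice has score at most $w_k(1-\Lambda x_k)_+-\Lambda/m$. Apply Lemma~\ref{lem:parts} to the weights $w'$ and the sequence $(x_{k+1}-x_1)_{k\ge0}$. This gives
\[
\E_{a\sim D}[s_v(a;D)]\le\frac\varepsilon\Lambda+\frac{c_p^2}{4\Lambda}-\frac\Lambda m=0.
\]

\emph{Case 2: $x_1>\varepsilon/\Lambda$.}
Since $1\le\|u\|_\infty^{p-1}\|u\|_1$, either $\|u\|_\infty\ge m^{-1/(2p)}$ or $\|u\|_1\ge m^{(p-1)/(2p)}$. In both cases,
\[
\Lambda u(D)+\Lambda u(U)\ge\varepsilon\|u\|_\infty+\frac{\Lambda\|u\|_1}m\ge b,
\]
where $b=\Omega(m^{-1/(2p)})$ does not depend on $u$. A candidate $a$ of depth at least $2/\Lambda$ has $u(a)\le\Lambda u(D)/2$ by \eqref{eq:depth}, so its score is at most $-b/2$. The other candidates have total mass at most $2/\Lambda$ and scores at most $1$. The average score is thus at most $2/\Lambda-(1-2/\Lambda)b/2$. Since $p>1$, this is negative for large $m$.
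\end{proof}

\subsection{Proportional fairness}

Following \cite{EKPS24}, the \emph{proportional fairness} $\PF(D)$ of a lottery is the supremum of $\max_a\E_v[u_v(a)/u_v(D)]$ over consistent nonzero utilities. Smaller values are better. Inequality \eqref{eq:depth} is tight when $v$ approves exactly the candidates $b\succeq_v a$. Hence, as observed in \cite{EKPS24},
\[
\PF(D)=\max_a\E_v\bigl[1/\depth_v(a;D)\bigr].
\]

\begin{theorem}
The best proportional fairness that can be guaranteed in every election with $m$ candidates is $\ln m+\ln\ln m+O(1)$.
\end{theorem}

\begin{proof}
For the upper bound, let $\theta=1/(1+\ln m)$ and $g(x)=(\theta/m+(1-\theta)x)^{-1}$. Use the scores $g(\depth_v(a;D))$. Since $g$ is decreasing, their average under $D$ is at most
\[
\int_0^1g(x)\,dx\le\frac{\ln(m/\theta)}{1-\theta}=\ln m+\ln\ln m+O(1).
\]
Take $D$ from Lemma~\ref{lem:equilibrium}. Under $\theta U+(1-\theta)D$, the reciprocal of each depth is at most the corresponding score, which proves the upper bound.

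For the lower bound, let $K=\lfloor m^{1/4}\rfloor$. Choose disjoint classes $C_1,\dots,C_K$ of sizes $n_k=\lfloor m/(k+1)^2\rfloor$. There is one voter for each tuple $(c_1,\dots,c_K)\in C_1\times\dots\times C_K$ and each order of the remaining candidates. She ranks $c_1\succ\dots\succ c_K$ first and then follows that order.

Let $D$ have $\PF(D)=\Delta<\infty$. Put $y_k=D(C_k)/n_k$ and $x_k=y_1+\dots+y_k$. Draw a uniform voter and a uniform $a\in C_k$. With probability $1/n_k$ we have $a=c_k$, and then the expected depth of $a$ is $x_k$. Otherwise, generate the order of the remaining candidates from independent uniform labels in $[0,1]$, with smaller labels first. Given that $a$ has label $t$, its expected depth is at most $x_K+y_k+t\le2x_K+t$. Jensen's inequality and integration over $t$ give
\[
\Delta\ge\frac1{n_kx_k}+\tau,
\qquad\text{where }\tau=\left(1-\frac1{n_K}\right)\ln\frac1{2x_K}.
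\]

Let $L=\sum_{k<K}(1-n_{k+1}/n_k)$. Summation by parts gives
\[
1\ge\sum_kn_ky_k=\sum_{k<K}(n_k-n_{k+1})x_k+n_Kx_K\ge\frac L{\Delta-\tau}+n_Kx_K.
\]
So $\Delta\ge L+Ln_Kx_K+\tau$. Since $Ln_Kx+\ln\frac1{2x}\ge\ln(Ln_K/2)$ for all $x>0$,
\[
\Delta\ge L+\left(1-\frac1{n_K}\right)\ln\frac{Ln_K}2.
\]
Finally, $n_K=\Theta(\sqrt m)$ and $1-n_{k+1}/n_k=2/k+O(k^{-2}+m^{-1/2})$. Hence $L=\frac12\ln m+O(1)$, and $\Delta\ge\ln m+\ln\ln m-O(1)$.
\end{proof}

\section{Optimal distortion in participatory budgeting}

We use the model of \cite{BNPS21}. Each of $m$ projects has a known cost $c(a)\in(0,1]$, and a set of projects is \emph{feasible} if its total cost is at most $1$. Utilities are additive and unit-sum. A rule outputs a distribution over feasible sets, and its distortion is measured against the best feasible set, in the worst case over costs as well.

Each voter ranks the projects by $u_v(a)/\omega_a$. For \emph{rankings by value}, $\omega_a=1$. For \emph{rankings by value for money}, $\omega_a=c(a)$. We assume throughout that $m$ is large. Theorem~\ref{thm:pb} follows from the two propositions below.

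\subsection{The lower bound}

\begin{proposition}
For either ballot format, every randomized rule has distortion $\Omega(\sqrt{m\log m})$.
\end{proposition}

\begin{proof}
Let $J=\lfloor\frac13\log_2m\rfloor$ and $n=\lceil\sqrt{m/J}\,\rceil$. We create $J$ layers. Each layer consists of $n$ disjoint \emph{bundles} of projects, and each bundle has total cost $1$. The layers will use at most $n2^{J+1}\le m/2$ projects. The remaining projects are fillers of cost $1$.

Fix the output of a rule, and let $\theta_i$ be its expected spending on layer $i$, so that $\sum_i\theta_i\le1$. For each target bundle in layer $j$, we give consistent utilities under which the target has welfare at least $1/(2n)$. We also show that the rule's welfare, averaged over the $n$ targets in layer $j$, is at most
\begin{equation}\label{eq:pb}
\frac2m+\frac1{n^2}\sum_{i\le j}2^{i-j}\theta_i.
\end{equation}

\emph{Rankings by value.}
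A bundle in layer $j$ has $2^j$ projects of cost $2^{-j}$. There is one voter for each choice of a filler and one bundle from each layer. She ranks her filler first, then her bundles in order of layer, and then the rest.

Call her a \emph{supporter} if the target is one of her bundles. Supporters spread their utility evenly over their top $2^{j+1}-1$ projects, and so give the target at least $1/2$. Other voters value only their filler. At most one filler is funded, so fillers contribute at most $2/m$ to the rule's welfare. Each voter is a supporter with probability $1/n$ over the choice of target. She then values each project at most $2^{-j}$, and on average the rule funds $2^i\theta_i/n$ projects from her bundle in layer $i$. This gives \eqref{eq:pb}.

\emph{Rankings by value for money.}
A bundle in layer $j$ has $2^{J-j}$ projects of cost $2^{j-J}$. There is one voter for each choice of one project from each layer. She ranks these $J$ projects first, in order of layer, then all the fillers, and then the rest.

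Call her a supporter if her project in layer $j$ belongs to the target. Supporters divide their utility over their top $j$ projects in proportion to cost. They give the target at least $1/2$, and they give their project in layer $i\le j$ at most $2^{i-j}$. Other voters divide their utility in proportion to cost over their $J$ projects and all the fillers, so any feasible set is worth at most $2/m$ to them. Again each voter is a supporter with probability $1/n$, and on average a project in layer $i$ is funded with probability $\theta_i/n$. This gives \eqref{eq:pb}.

In both formats, the average of \eqref{eq:pb} over $j$ is at most $2/m+2/(n^2J)\le4/m$. So for some target, the welfare ratio is at least $m/(8n)=\Omega(\sqrt{m\log m})$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}
For either ballot format, some randomized rule has distortion at most $6\sqrt{m\ln m}$.
\end{proposition}

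\begin{proof}
Let $S_0$ be the set of projects of cost at most $1/m$; this set is feasible. We apply Lemma~\ref{lem:equilibrium} with the feasible sets disjoint from $S_0$ as outcomes. For a distribution $D$ over these sets, let $x_a$ be the probability that $a$ is funded. With $\Lambda=2\sqrt{m\ln m}$, define
\[
y_v(a)=\sum_{b\succeq_v a}\omega_bx_b,
\qquad
g(y)=\min\left\{m,\frac1{\Lambda y}\right\},
\qquad
s_v(S;D)=\sum_{a\in S}\omega_a\,g(y_v(a)),
\]
where $g(0)=m$. The function $g$ is continuous and nonincreasing, and $y_v(a)\le m$. Therefore
\[
\E_{S\sim D}[s_v(S;D)]=\sum_a\omega_ax_a\,g(y_v(a))
\le\int_0^mg(y)\,dy=\frac{1+\ln(\Lambda m^2)}\Lambda\le\frac\Lambda m.
\]
So some $D$ satisfies $\E_v[s_v(S;D)]\le\Lambda/m$ for every outcome $S$.

We claim that $u_v(S)\le\Lambda u_v(D)+s_v(S;D)$ for every voter $v$ and outcome $S$. If $\Lambda u_v(D)\ge1$, this holds because $u_v(S)\le1$. Otherwise, consider $a\in S$. The ranking of $v$ gives
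\[
\frac{u_v(a)}{\omega_a}\,y_v(a)\le u_v(D)<\frac1\Lambda.
\]
Also $u_v(a)/\omega_a\le m$, because $a\notin S_0$. Hence $u_v(a)\le\omega_ag(y_v(a))$, and summing over $a\in S$ proves the claim.

Averaging the claim over voters, every feasible set $S^\star$ satisfies
\[
\sw(S^\star)\le\sw(S_0)+\sw(S^\star\setminus S_0)\le\sw(S_0)+\Lambda\,\sw(D)+\frac\Lambda m.
\]
A uniformly random single project has welfare $1/m$. Consider the rule that funds $S_0$, a sample from $D$, or a uniformly random project, each with probability $1/3$. Its distortion is at most $3\Lambda$.
\end{proof}

\section{Discussion}

In the metric model, $g$-stable lotteries come close to the best known lower bound but cannot meet it \cite{CFH26}. In the utilitarian model, a position-dependent version matches the best possible rule up to an additive constant.

\paragraph{The remaining gaps.}
The optimal metric distortion is still open, and our proofs do not carry over to it. Informally, each target in our unit-sum lower bound's leading classes has only a vanishing fraction of supporters, so rounding the class sizes is cheap. The hard metric election of \cite{CR22} instead contains two groups that each hold about $40\%$ of the voters, and at that scale the integrality of the number of groups matters. In the utilitarian model, it remains to find the additive term in Theorem~\ref{thm:main} and the leading constant in Theorem~\ref{thm:pb}.

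\end{document}
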